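\documentclass[11pt,oneside,a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{paralist}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title{\bfseries On the finite length of degenerating families \\ of $G_2$-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

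\maketitle

\begin{abstract}
\noindent Langlais proved that, under mild conditions on the pieces, a family of compact $G_2$-manifolds obtained by gluing has finite energy and length in the moduli space, and deduced that the generalised Kummer manifolds have incomplete moduli spaces. We give a shorter proof of his theorem in its full generality. It represents the velocity of the family by fixed closed $3$-forms supported in the glued-in pieces, and needs neither adapted bases of cycles nor calibrations. For the generalised Kummer construction the same forms bound the speed directly, by counting powers of the gluing parameter. This gives a proof of incompleteness which uses no energy formula, no Hessian potential and no assumption on the first Betti number.
\end{abstract}

\section{Introduction and motivation} \label{section:intro}

This note simplifies the proof of a theorem of Langlais \cite[Th.~4]{langlais}, according to which certain degenerations of compact $G_2$-manifolds lie at finite distance in the moduli space. We first fix notation and state the standard facts that we use, and then compare the two arguments.

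A $G_2$-structure on a compact oriented $7$-manifold $M$ is a positive $3$-form $\varphi$. It determines a metric $g_\varphi$, of total volume $\Vol(\varphi)$, and a $4$-form $\Theta(\varphi) = *_\varphi \varphi$ of pointwise norm $\sqrt 7$. It is torsion-free when $\varphi$ and $\Theta(\varphi)$ are both closed. Let $\M$ be the space of torsion-free $G_2$-structures modulo the diffeomorphisms which induce the identity on $H^3(M)$; all (co)homology has real coefficients. Joyce proved that $\M$ is a smooth manifold and that $\varphi \mapsto [\varphi]$ is a local diffeomorphism $\M \to H^3(M)$ \cite{joyce1}. We use this map to identify every tangent space of $\M$ with $H^3(M)$.

The metric $\G$ on $\M$ is the $L^2$ inner product of harmonic representatives, divided by the volume. A harmonic form has the least $L^2$-norm in its class, so for \emph{every} closed $3$-form $\alpha$ we have
\begin{equation} \label{eq:min}
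    \G_\varphi([\alpha],[\alpha]) \leq \frac{1}{\Vol(\varphi)} \, \|\alpha\|^2_{L^2(g_\varphi)} .
\end{equation}
If $b^1(M) = 0$, the derivatives of the smooth function $\F = -3 \log \Vol$ in the affine coordinates given by $H^3(M)$ are
\begin{equation} \label{eq:potential}
    d_\varphi \F([\alpha]) = - \frac{1}{\Vol(\varphi)} \int_M \alpha \wedge \Theta(\varphi), \qquad D^2 \F = \G ;
\end{equation}
see \cite{grigorian-yau,karigiannis-leung}. Here too $\alpha$ may be any closed $3$-form, because $\Theta(\varphi)$ is closed.

Finite-distance degenerations were studied by Wang for the Weil--Petersson metric on Calabi--Yau moduli spaces \cite{wang}, and by Magn\'usson for K\"ahler cones \cite{magnusson}. For $G_2$-moduli spaces the first result of this kind is that of Langlais \cite{langlais} (see also his thesis \cite{thesis}), and his proof is the only one we know of. It has three parts. An integration by parts expresses the energy of a path through pairings with $[\Theta]$. A topological lemma splits $H_3(M)$, builds an adapted basis of $3$-cycles, and uses Lefschetz duality on the pieces to locate the intersection-dual $4$-cycles. Finally, the calibration inequality bounds the periods of $\Theta$ by the volumes of those $4$-cycles.

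We keep two of his ideas, and prove both below: the integration by parts, and the Mayer--Vietoris observation with which his lemma begins. The rest is replaced by one remark. The difference between two of the approximate $G_2$-structures in a gluing family is already a closed form which vanishes on the bulk of $M$, and sliding it along the neck moves its support into the glued-in pieces. The velocity is therefore a combination of finitely many fixed forms, supported where the metric is under control, and these can be inserted in \eqref{eq:potential} as they stand.

They can also be inserted in \eqref{eq:min}, and this gives a different route to incompleteness. The energy formula was introduced in \cite{langlais} to avoid estimating the speed, which appeared to require differentiating the implicitly defined torsion-free structures. By \eqref{eq:min} no such differentiation is needed. Testing an $L^2$ moduli metric on a non-harmonic representative is a standard device, familiar from Weil--Petersson geometry, but we have not seen it applied to this problem.

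Sect.~\ref{section:energy} contains the energy estimate. In Sect.~\ref{section:gluing} we prove Langlais's theorem, and then give the direct proof of incompleteness, which is independent of Sect.~\ref{section:energy}. In Sect.~\ref{section:rate} we sharpen the bound on the speed.

\section{The energy of paths with localised velocity} \label{section:energy}

Given a compact domain $K \subset M$, let $V_K \subset H^3(M)$ be the subspace of classes of closed $3$-forms supported in the interior of $K$. We will use the following fact of linear algebra, seen by simultaneous diagonalisation: if two metrics satisfy $h \leq g$, then $\vol_h \leq \vol_g$, and $|\xi|_g \leq |\xi|_h$ for every differential form $\xi$.

\begin{prop} \label{prop:energy}
    Suppose that $b^1(M) = 0$. Let $\psi_t$, $t \in (0,T]$, be torsion-free $G_2$-structures inducing a $C^2$ path $\gamma$ in $\M$, and put $x(t) = [\psi_t]$. Assume that $\dot x$ takes values in $V_K$ and that $\ddot x$ is integrable. Assume also that there are a constant $v > 0$ and a metric $g$ on $K$ such that, for all $t$,
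    \begin{equation*}
        \Vol(\psi_t) \geq v, \qquad g_{\psi_t} \leq g ~\text{ on } K .
    \end{equation*}
    Then $\gamma$ has finite energy and finite length.
\end{prop}

\begin{proof}
    Fix closed forms $\alpha_1, \ldots, \alpha_r$ supported in $K$ whose classes are a basis of $V_K$, and write $\dot x(t) = \sum_j c_j(t) [\alpha_j]$. Each $c_j'$ is integrable, so each $c_j$ is bounded. Put $h_j(t) = d_{\psi_t}\F([\alpha_j])$. On $K$ we have $|\Theta(\psi_t)|_g \leq \sqrt 7$, and so \eqref{eq:potential} gives
    \begin{equation*}
        |h_j| \leq \sqrt 7 \, v^{-1} \|\alpha_j\|_{L^1(g)}, \qquad h_j' = \G(\dot \gamma, [\alpha_j]) .
    \end{equation*}
    It follows that
    \begin{equation*}
        \int_\tau^T \G(\dot \gamma, \dot \gamma) \, dt = \sum_j \int_\tau^T c_j h_j' \, dt = \sum_j \Big( \big[ c_j h_j \big]_\tau^T - \int_\tau^T c_j' h_j \, dt \Big)
    \end{equation*}
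    stays bounded as $\tau \to 0$. The length is then finite by the Cauchy--Schwarz inequality.
\end{proof}

\section{Glued families and incompleteness} \label{section:gluing}

We work in the gluing model of \cite[Sect.~3]{langlais}. The manifold is the union
\begin{equation*}
    M = \overline U_0 \cup \big( [0,1] \times \Sigma \big) \cup K
\end{equation*}
of a bulk, a neck and the glued-in pieces $K = K_1 \sqcup \cdots \sqcup K_m$. These are compact domains, meeting only along $\del \overline U_0 = \{0\} \times \Sigma$ and $\del K_i = \{1\} \times \Sigma_i$, where $\Sigma = \bigsqcup_i \Sigma_i$. Let $U_0$ be the interior of $\overline U_0$, and define the open sets
\begin{equation*}
    U = M \setminus K, \qquad Y_i = K_i \cup \big( (0,1] \times \Sigma_i \big), \qquad Y = \textstyle\bigsqcup_i Y_i .
\end{equation*}
We write $\delta_i : H_3(\overline Y_i, \del \overline Y_i) \to H_2(\del \overline Y_i)$ for the boundary maps.

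Fix $\epsilon_1 > 0$ so small that the metrics of two $G_2$-structures at $C^0$-distance at most $\epsilon_1$ are within a factor $2$ of each other. By a \emph{glued family} we mean the following data, for $t \in (0,T]$.
\begin{itemize}
    \item Closed $G_2$-structures $\varphi_t$ on $M$ and $\varphi_{i,t}$ on $Y_i$, such that $\varphi_t = \varphi_{i,t}$ on $K_i$, and such that $\varphi_t$ restricts on $U_0$ to a form $\varphi_0$ which does not depend on $t$.
    \item Torsion-free $G_2$-structures $\widetilde \varphi_t$ on $M$, depending continuously on $t$, with $[\widetilde \varphi_t] = [\varphi_t]$ and $\|\widetilde \varphi_t - \varphi_t\|_{C^0} \leq \epsilon_1$.
\end{itemize}
No bounds are imposed on $\varphi_t$ in the neck. We denote by $\gamma$ the path induced by $\widetilde \varphi_t$ in $\M$, by $\widetilde g_t$ the metric of $\widetilde \varphi_t$, and by $x(t)$ its cohomology class. The choice of $\epsilon_1$ gives
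\begin{equation} \label{eq:compare}
    \tfrac12 g_{\varphi_t} \leq \widetilde g_t \leq 2 g_{\varphi_t}, \qquad \Vol(\widetilde \varphi_t) \geq v := 2^{-7/2} \Vol(U_0, g_{\varphi_0}) > 0 .
\end{equation}
The path $\gamma$ is a continuous lift of $x$ through a local diffeomorphism, so it is as regular as $x$. For $[C] \in H_3(Y_i)$ we put $f_{i,[C]}(t) = \int_C \varphi_{i,t}$.

\begin{lem} \label{lem:slide}
    For any glued family:
    \begin{enumerate}[(a)]
        \item $x(t) - x(T) \in V_K$ for all $t$.
        \item If all the $\delta_i$ vanish, then the pairing of $x(t)$ with any class in $H_3(M)$ has the form $\mathrm{const} + \sum_i f_{i,[C_i]}(t)$, for some classes $[C_i] \in H_3(Y_i)$.
    \end{enumerate}
\end{lem}

\begin{proof}
    (a) Sliding along a slightly lengthened neck gives a diffeomorphism $\Phi$ of $M$, isotopic to the identity, with $\Phi(\overline U) \subset U_0$. As $\varphi_t - \varphi_T$ vanishes on $U_0$, the closed form $\Phi^*(\varphi_t - \varphi_T)$ vanishes near $\overline U$, and it represents $x(t) - x(T)$.

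    (b) If $\delta_i = 0$ then $H_2(\del \overline Y_i) \to H_2(\overline Y_i)$ is injective. Thus $H_2(U \cap Y) \to H_2(Y)$ is injective, and by Mayer--Vietoris $H_3(U) \oplus H_3(Y) \to H_3(M)$ is onto. The inclusions $U_0 \subset U$ and $K \subset Y$ are homotopy equivalences, so any class is represented by a sum of cycles $C_0 + \sum_i C_i$, with $C_0$ in $U_0$ and $C_i$ in $K_i$. Now integrate $\varphi_t$ over this sum.
\end{proof}

\begin{thm}[{Langlais \cite[Th.~4]{langlais}}] \label{thm:main}
    Consider a glued family with the following properties.
    \begin{enumerate}[(i)]
        \item $b^1(M) = 0$, and $\delta_i = 0$ for every $i$.
        \item Every function $f_{i,[C]}$ is $C^2$, with second derivative integrable on $(0,T]$.
        \item Each $Y_i$ carries a metric $g_i$ with $g_{\varphi_{i,t}} \leq g_i$ for every $t$.
    \end{enumerate}
    Then $\gamma$ is a $C^2$ path of finite energy and finite length in $(\M,\G)$.
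\end{thm}

In \cite{langlais} the derivatives $f_{i,[C]}'$ are also required to be bounded, which follows from (ii).

\begin{proof}
    By (ii) and Lemma~\ref{lem:slide}(b), $x$ is $C^2$ and $\ddot x$ is integrable. In particular $\gamma$ is $C^2$. By Lemma~\ref{lem:slide}(a), $\dot x$ takes values in $V_K$. By (iii) and \eqref{eq:compare}, Proposition~\ref{prop:energy} applies to $\widetilde \varphi_t$, with $g = 2g_i$ on $K_i$.
\end{proof}

We turn to Joyce's generalised Kummer construction \cite{joyce1,joyce2}, \cite[Ch.~11]{joycebook}, which resolves a flat orbifold $T^7/\Gamma$ with nonempty singular set. We take from it the same input as \cite{langlais} does, including the continuous dependence of $\widetilde \varphi_t$ on $t$, and we do not reprove this input. Namely, for some $T \leq 1$ the construction yields a glued family with
\begin{equation*}
    Y_i = (T^{7-d} \times X_i)/F_i, \qquad d = d_i \in \{4,6\} .
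\end{equation*}
Here $X_i$ is an asymptotically locally Euclidean space of real dimension $d$ and holonomy $SU(d/2)$, asymptotic to $\C^{d/2}/G_i$; for $d = 6$ it is a resolution of $\C^3/G_i$. The finite group $F_i$ acts isometrically on both factors, and freely on the flat torus. The domain $K_i$ is obtained by truncating the end of $X_i$. On the cover $T^{7-d} \times X_i$,
\begin{equation} \label{eq:models}
    \varphi_{i,t} =
    \begin{cases}
        \theta_1 \wedge \theta_2 \wedge \theta_3 + t^2 \sum_{k=1}^3 \theta_k \wedge \omega_k & \text{if } d = 4, \\
        t^2 \, \theta \wedge \omega + t^3 \re \Omega & \text{if } d = 6,
    \end{cases}
    \qquad g_{\varphi_{i,t}} = g_{T^{7-d}} + t^2 g_{X_i} ,
\end{equation}
where $(\theta_k)$ or $\theta$ is a parallel coframe of the torus, $(\omega_k)$ is the hyperk\"ahler triple, and $(\omega,\Omega)$ is the Calabi--Yau structure.

The link $S^{d-1}/G_i$ has no real homology in degrees $1$ and $2$, so the projection $\del \overline Y_i \to T^{7-d}/F_i$ is injective on $H_2$. This projection extends over $\overline Y_i$, and hence $\delta_i = 0$. Conditions (ii) and (iii) can be read off from \eqref{eq:models}, with $g_i = g_{\varphi_{i,1}}$. Theorem~\ref{thm:main} therefore applies when $b^1(M) = 0$. However, \eqref{eq:min} gives more, and without any use of $\F$.

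\begin{prop} \label{prop:speed}
    For a generalised Kummer family, with $b^1(M)$ arbitrary, the path $\gamma$ has bounded speed. In particular its energy and length are finite.
\end{prop}

\begin{proof}
    By Lemma~\ref{lem:slide} and \eqref{eq:models},
    \begin{equation} \label{eq:cubic}
        x(t) = x_0 + t^2 [\alpha] + t^3 [\beta]
    \end{equation}
    for a fixed class $x_0$ and fixed closed forms $\alpha, \beta$ supported in the interior of $K$. Let $g$ be the metric on $K$ which equals $g_{\varphi_{i,1}}$ on $K_i$. Passing from $g$ to $g_{\varphi_{i,t}}$ multiplies the norm of a $3$-form by at most $t^{-3}$, and the volume form by $t^d \leq t^4$. With \eqref{eq:compare}, this gives a constant $A$ such that every $3$-form $\xi$ supported in $K$ satisfies
    \begin{equation} \label{eq:scaling}
        \|\xi\|^p_{L^p(\widetilde g_t)} \leq A \, t^{4-3p} \, \|\xi\|^p_{L^p(g)}, \qquad p = 1, 2 .
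    \end{equation}
    The velocity is represented by $t(2\alpha + 3t\beta)$. By \eqref{eq:min} and the case $p = 2$,
    \begin{equation*}
        \G(\dot \gamma, \dot \gamma) \leq v^{-1} t^2 \cdot A \, t^{-2} \, \|2\alpha + 3t\beta\|^2_{L^2(g)} ,
    \end{equation*}
    which is bounded on $(0,T]$.
\end{proof}

\begin{cor}[{cf.\ \cite[Cor.~5]{langlais}}] \label{cor:incomplete}
    If $M$ is obtained by the generalised Kummer construction of \cite{joyce1,joyce2}, then $(\M,\G)$ is not complete.
\end{cor}

\begin{proof}
    As $\gamma$ has finite length, it is enough to check that it has no limit in $\M$ as $t \to 0$, a point left implicit in \cite{langlais}.

    The class $[\alpha]$ in \eqref{eq:cubic} is nonzero. Indeed, on the cover of $K_i$ it pulls back to $\sum_k [\theta_k \wedge \omega_k]$ or to $[\theta \wedge \omega]$. For $d = 4$ the classes $[\omega_k]$ do not all vanish, by Kronheimer's nondegeneracy condition on the periods \cite{kronheimer}. For $d = 6$ the K\"ahler class $[\omega]$ is nonzero on the exceptional set.

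    Suppose that $\gamma$ converges to the class of some $\psi$. The quotient map onto $\M$ is open, so for small $t$ there are diffeomorphisms $\Psi_t$, acting trivially on $H^3(M)$, with $\frac12 g_\psi \leq \Psi_t^* \widetilde g_t \leq 2 g_\psi$. The forms $\Psi_t^* \alpha$ all represent $[\alpha]$, and they tend to zero in $L^1(g_\psi)$ by \eqref{eq:scaling} with $p = 1$. Then $[\alpha]$ pairs trivially with $H^4(M)$, contradicting Poincar\'e duality.
\end{proof}

\section{The rate of approach to the orbifold limit} \label{section:rate}

The forms $\alpha$ and $\beta$ above were chosen with no care beyond their support. A better choice gains a power of $t$.

\begin{prop} \label{prop:rate}
    For a generalised Kummer family the speed of $\gamma$ is $O(t)$. Hence the length of $\gamma|_{(0,t]}$ is $O(t^2)$.
\end{prop}

\begin{proof}
    By \eqref{eq:min}, \eqref{eq:compare} and \eqref{eq:cubic}, it suffices to choose $\alpha$ and $\beta$ so that their $L^2$-norms on each $K_i$ for the metrics $g_{\varphi_{i,t}}$ are bounded. If $d = 6$ any choice will do, since the factors $t^{-6}$ and $t^d$ cancel.

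    If $d = 4$, the interior of $K_i$ is $(T^3 \times X')/F_i$, where $X'$ is diffeomorphic to $X_i$ and so is simply connected \cite{kronheimer}. Thus $H^3_c(X') \simeq H_1(X') = 0$. By the K\"unneth formula, every class in $H^3_c(T^3 \times X')$ has a compactly supported representative of degree at most $2$ along $X'$, and averaging over $F_i$ preserves this property. Choose $\alpha$ and $\beta$ of this kind on $K_i$. Their squared pointwise norms are then $O(t^{-4})$, while the volume form scales by $t^4$.
\end{proof}

This rate is consistent with the approximate K\"ahler potentials computed in the physics literature by Lukas and Morris \cite{lukas-morris} and by Barrett and Lukas \cite{barrett-lukas}. To leading order these are quadratic in the blow-up moduli, which are proportional to $t^2$.

We close by explaining why the integration by parts is kept in the proof of Theorem~\ref{thm:main}. Condition (iii) bounds the metrics on $K$ only from above. This controls the $L^1$-norm of a fixed $3$-form, which is what $d\F$ requires, but not the $L^2$-norm which appears in \eqref{eq:min}. We do not know whether the hypotheses of that theorem force the speed to be bounded.

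\end{document}
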